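# A short proof of the Lichev–Mitsche bounds on the bisection width of random cubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lichev and Mitsche proved that the bisection width of a random cubic graph on $n$ vertices is asymptotically almost surely between $0.103295n$ and $0.139822n$. We give a short, self-contained proof, which yields the better constants $0.104$ and $0.1365$. The only numerical work is the evaluation of two closed-form expressions.

## 1. Introduction

Let $n$ be even. A *bisection* of a graph on $[n]$ is an ordered partition $(S_1,S_2)$ of the vertices into two *sides* of size $n/2$. Edges between the sides are *cut edges*. The *bisection width* $\operatorname{bw}(G)$ is the least number of cut edges in a bisection. We write $G(n,3)$ for the random cubic graph, and a.a.s. for "with probability tending to 1".

**Previous results.** Bollobás [1] proved that a.a.s. $\operatorname{bw}(G(n,3))\ge n/11$, and Kostochka and Melnikov [5] improved this to $0.10101n$. Monien and Preis [9] proved the upper bound $n/6+o(n)$ for all cubic graphs. Lyons [7] obtained about $0.16226n$ for random ones, using the Gaussian waves of Csóka, Gerencsér, Harangi and Virág [2]. The best bounds I know of are those of Lichev and Mitsche [6]: a.a.s.
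$$0.103295\,n\le \operatorname{bw}(G(n,3))\le 0.139822\,n. \tag{1}$$

The upper constant in (1) is a rounding of $\frac{3}{4\pi}\arccos\frac56=0.1398221\ldots$. Gaspers [3] recently obtained this constant for all graphs of maximum degree 3. A non-rigorous Monte Carlo estimate in [6] suggests an upper bound of about $0.1322n$. I know of no other proof of the lower bound in (1).

We prove the following statement, which implies (1).

> **Theorem.** A.a.s. $\;0.104\,n<\operatorname{bw}(G(n,3))<0.1365\,n$.

**What is new and what is borrowed.** The lower bound in [6] rests on a long structural analysis of minimum bisections. It divides them into two types, and each type requires an infinite-dimensional optimisation and a maximisation by computer.

We keep only two simple exchange arguments, both variants of arguments in [6], and prove them from scratch. We also use the observation from [6] that certain pairs of adjacent vertices can be exchanged at no cost. The count in [6] exploits half of these pairs. We exploit essentially all of them by breaking ties with random weights. Manurangsi [8] used such tie-breaking for single vertices in graphs of even degree, and our Lemma 2 is the analogue of his lemma for pairs. A beta integral then decouples the two sides and reduces the first moment to one explicit increasing function of one variable.

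For the upper bound we start, as in [6], from Lyons's Gaussian cut and move vertices that have most of their neighbours on the other side. An inclusion–exclusion inequality and one elementary integral replace the independent-set lemma of [6]. The existence and approximation theorems for Gaussian waves are not needed.

**The model.** We work in the configuration model. Each vertex has three half-edges, and the $3n$ half-edges are matched uniformly at random. Loops and parallel edges are allowed throughout. We use two standard facts [10]:

- The expected number of cycles of any fixed length is bounded.
- The multigraph is simple with probability bounded away from 0, and conditionally on this it is uniform.

So the theorem passes to uniform simple cubic graphs. Statements that hold a.a.s. in the configuration model also hold a.a.s. for uniform cubic multigraphs [4].

Given a partition into two sides, let $c(v)$ be the number of cut edges at $v$. Call $v$ **bad** if $c(v)\ge2$.

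## 2. The lower bound

### 2.1 Two exchanges

Fix a bisection of a cubic multigraph $G$. A **link** is an uncut edge whose ends both have $c=1$. Let $K_i$ be the number of links in $S_i$. The links form a multigraph of maximum degree at most 2, where a loop counts twice. Hence any $j$ links cover at least $j$ vertices, and $K_1+K_2\le n$.

For a set $T$ inside one side, let $e(T)$ be the number of edges inside $T$, and let $c(T)=\sum_{v\in T}c(v)$. Moving $T$ to the other side decreases the number of cut edges by
$$g(T)=2e(T)+2c(T)-3|T|.$$
Suppose that $T\subseteq S_1$ and $T'\subseteq S_2$ have equal size and no edge joins them. Exchanging them gives a bisection with $g(T)+g(T')$ fewer cut edges. So in a minimum bisection every such pair satisfies
$$g(T)+g(T')\le0. \tag{2}$$

Put $r=\lceil\sqrt n\,\rceil$.

**Lemma 1.** *Every minimum bisection has the following properties.*

*(a) Each side has fewer than $8r$ bad vertices.*

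*(b) If $K_1,K_2\ge18$, then each side has at most one vertex of degree 2 in the multigraph of links.*

*Proof.* By symmetry it suffices to consider $S_1$.

(a) Suppose that $S_1$ has at least $8r$ bad vertices. We first find a set $T'\subseteq S_2$ with $|T'|\le2r$ and $g(T')>-|T'|$.

If $G[S_2]$ has a component with at most $r$ vertices, take that component; it has $g\ge0$. Otherwise choose, for each cut edge, a connected set of $r$ vertices of $S_2$ containing its end in $S_2$. There are at least $16r$ cut edges and $16r^2>n$, so two of these sets meet. Their union $T'$ has $e(T')\ge|T'|-1$ and $c(T')\ge2$, so $g(T')\ge2-|T'|$.

Since $T'$ has at most $6r$ neighbours, there is a set $T$ of $|T'|$ bad vertices of $S_1$ with no edge to $T'$. Then $g(T)\ge|T|$, contradicting (2).

(b) Suppose that distinct $u,v\in S_1$ both have degree 2 in the multigraph of links. Choose four links in $S_1$, including all those at $u$ or $v$. Their eight ends occupy at most six vertices. Adding ends of other links if necessary, we obtain $T\subseteq S_1$ with $|T|=c(T)=6$ and $e(T)\ge4$. Thus $g(T)\ge2$.

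The set $T$ has at most six neighbours in $S_2$, and these meet at most 12 links. At least six links of $S_2$ remain. Among their ends choose a set $T'$ of six vertices containing three links. Then $g(T')\ge0$, contradicting (2). ∎

### 2.2 Breaking ties

**Lemma 2.** *For every cubic multigraph on $n$ vertices,*
$$\sum_{\text{minimum bisections}}\binom{K_1+K_2}{K_1}^{-1}\ \ge\ n^{-17}.$$

*Proof.* Give the vertices independent weights, uniform in $[0,1]$. Select the minimum bisection whose first side has the least total weight; it is almost surely unique. The selection probabilities sum to 1. So it suffices to show that a given minimum bisection is selected with probability at most $n^{17}/\binom{K_1+K_2}{K_1}$.

If $\min(K_1,K_2)\le17$, this bound is at least 1. Otherwise, by Lemma 1(b), we can discard one link on each side so that the remaining links form a matching. From now on we consider only these links. Each is a two-element set with $g\ge0$. Their weights (the sums of the weights of their ends) are independent and identically distributed, so their order is uniformly random.

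Suppose that our bisection is selected, and let $T$ be the heaviest link in $S_1$. Every lighter link $T'$ in $S_2$ must be joined to $T$ by an edge. Otherwise, exchanging $T$ and $T'$ would give a minimum bisection with a lighter first side. Since $c(T)=2$, there are at most two such links $T'$.

Hence the $K_1-1$ links in $S_1$ are all among the $K_1+1$ lightest links. This event has probability
$$\binom{K_1+1}{2}\Big/\binom{K_1+K_2-2}{K_1-1}\ \le\ n^4\Big/\binom{K_1+K_2}{K_1}. \qquad ∎$$

### 2.3 The first moment

Now let $G$ be random. Let $\Sigma_m$ be the sum of $\binom{K_1+K_2}{K_1}^{-1}$ over all bisections with $m$ cut edges and fewer than $8r$ bad vertices on each side. By Lemmas 1(a) and 2 and Markov's inequality,
$$\mathbb P\big(\operatorname{bw}(G)\le0.104n\big)\le n^{17}\sum_{m\le0.104n}\mathbb E\,\Sigma_m. \tag{3}$$

Fix $m\le0.104n$. Let $N=3n/2$ be the number of half-edges on a side, and put $M=N-m$. We may assume that $M$ is even, since otherwise $\Sigma_m=0$. All error terms below are uniform.

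A *pattern* is a bisection together with $m$ marked half-edges on each side, such that fewer than $8r$ vertices on each side carry two or more marks. It *occurs* if the marked half-edges are exactly the halves of the cut edges. We bound $\mathbb E\,\Sigma_m$ by a product of three factors.

**The number of patterns.** On each side, erasing at most $16r$ marks leaves at most one mark per vertex. There are $e^{o(n)}$ choices for the erased marks, and $3^j\binom{n/2}{j}$ increases with $j$ for $j\le m$. So the number of patterns is at most
$$2^n\,9^m\binom{n/2}{m}^2e^{o(n)}. \tag{4}$$

**The probability that a pattern occurs.** This probability is
$$\frac{m!\,\big((M-1)!!\big)^2}{(2N-1)!!}\ \le\ \frac{m!\,M!}{2^{N-1}(N-1)!}\ =\ 2N\cdot2^{-N}\binom Nm^{-1}. \tag{5}$$

**The expected summand.** Condition on a pattern occurring. The $M$ unmarked half-edges on each side are then matched uniformly, and independently for the two sides. In particular, $K_1$ and $K_2$ are independent.

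Call an unmarked half-edge *special* if its vertex carries exactly one mark. The side $S_i$ has $s=2m-O(\sqrt n)$ special half-edges, and $K_i$ counts the matched pairs in which both half-edges are special.

Generate the matching by placing the $M$ half-edges in random order and pairing positions $1$ and $2$, then $3$ and $4$, and so on. The special positions form a uniform $s$-subset of $[M]$. Equivalently, make each position special independently with probability $q=s/M$, and condition on getting exactly $s$ special positions. This condition has probability at least $1/(M+1)$, because $s$ is a mode of $\mathrm{Bin}(M,q)$. Hence, for $0\le t\le1$,
$$\mathbb E\,t^{K_i}\le(M+1)\big(1-(1-t)q^2\big)^{M/2}\le e^{-(1-t)\lambda+o(n)},\qquad\text{where }\lambda=\frac{2m^2}{M}.$$

The beta integral $\binom{j+k}{j}^{-1}=(j+k+1)\int_0^1t^j(1-t)^k\,dt$ now gives
$$\mathbb E\binom{K_1+K_2}{K_1}^{-1}\le(n+1)\int_0^1\mathbb E\,t^{K_1}\;\mathbb E\,(1-t)^{K_2}\,dt\le e^{-\lambda+o(n)}, \tag{6}$$
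since $e^{-(1-t)\lambda}e^{-t\lambda}=e^{-\lambda}$ for every $t$.

**Conclusion.** Put $x=2m/n\le0.208$, so that $\lambda=nx^2/(3-x)$. Let $H(x)=-x\ln x-(1-x)\ln(1-x)$. Multiplying (4), (5) and (6) and using Stirling's formula, we get $\mathbb E\,\Sigma_m\le e^{nF(x)+o(n)}$, where
$$
\begin{aligned}
F(x)&=H(x)+x\ln3-\tfrac32H(x/3)-\tfrac12\ln2-\frac{x^2}{3-x}\\
&=\frac x2\ln\frac3x-(1-x)\ln(1-x)+\frac{3-x}{2}\ln\Big(1-\frac x3\Big)-\frac{\ln2}{2}-\frac{x^2}{3-x}.
\end{aligned}
$$
Here $F(0)$ is defined by continuity. For $0<x\le\frac14$,
$$F'(x)=\frac12\ln\frac{9(1-x)^2}{x(3-x)}-\frac{x(6-x)}{(3-x)^2}\ \ge\ \frac12\ln\frac{27}{4}-\frac15\ >\ 0.$$
Finally, with each of the five terms rounded to six decimals,
$$F(0.208)\approx0.277558+0.184690-0.100308-0.346574-0.015496=-0.000130.$$
So $F<-10^{-4}$ on $[0,0.208]$, and the right side of (3) is exponentially small. This proves the lower bound. ∎

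## 3. The upper bound

### 3.1 One round of improvement

For any partition of a cubic multigraph into two sides, let $A_1$ be the number of cut edges, and put
$$A_2=\sum_v\binom{c(v)}2,\qquad A_3=\sum_{\text{cut edges }uv}(c(u)-1)(c(v)-1).$$
Away from short cycles, $A_k$ counts the paths consisting of $k$ cut edges.

Rank the vertices by $c(v)$, with larger values ranked higher and ties broken by the labels in $[n]$. The *improved partition* is obtained by simultaneously moving every bad vertex that outranks all its neighbours on the other side.

**Lemma 3.** *The improved partition has at most $A_1-A_2+A_3$ cut edges.*

*Proof.* No cut edge has both ends moved. So the number of cut edges falls by at least the sum of $2c(v)-3$ over the moved vertices. For bad $v$ we have $2c(v)-3=\binom{c(v)}2$, so the same sum over all bad vertices is $A_2$.

If a bad vertex $v$ is not moved, there is a cut edge $uv$ such that $u$ outranks $v$. Then $c(u)\ge c(v)\ge2$, and so $\binom{c(v)}2\le(c(u)-1)(c(v)-1)$. Different vertices $v$ give different edges. Hence the unmoved bad vertices contribute at most $A_3$ to $A_2$. ∎

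### 3.2 A Gaussian partition

Fix an integer $R$. By Markov's inequality for the number of short cycles, a.a.s. all but $O_R(\sqrt n)$ vertices of $G$ have a tree as their neighbourhood of radius $R+3$. Fix such a $G$.

Take independent standard normal variables $\xi_u$, one for each vertex, and set
$$X_v=\sum_{u:\ \operatorname{dist}(u,v)\le R}2^{-\operatorname{dist}(u,v)/2}\,\xi_u.$$
Partition the vertices by the sign of $X_v$, and let $(S_1,S_2)$ be the improved partition.

Negating all the $\xi_u$ swaps $S_1$ and $S_2$, so $\mathbb E|S_1|=n/2$. The side of a vertex depends only on the $\xi_u$ within distance $R+2$ of it, so $\operatorname{Var}|S_1|=O_R(n)$. We can therefore reach a bisection by moving $O_R(\sqrt n)$ vertices in expectation, each adding at most three cut edges.

Let $p_k(R)$ be the probability that the signs of $X$ alternate along a given path with $k$ edges in the infinite cubic tree. Up to $O_R(\sqrt n)$, the graph $G$ has $3n/2$, $3n$ and $6n$ paths with one, two and three edges. Taking expectations in Lemma 3 gives
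$$\operatorname{bw}(G)\le\Big(\tfrac32p_1(R)-3p_2(R)+6p_3(R)\Big)n+O_R(\sqrt n). \tag{7}$$

Consider two vertices $v,w$ of the tree at distance $k\in\{0,1,2,3\}$. For $j\ge1$, there are $(k+3)2^{j-1}$ vertices at distance $j$ from the path joining $v$ to $w$. Each contributes $2^{-k/2-j}$ to $\operatorname{Cov}(X_v,X_w)$ if $j\le R-3$, at most this amount if $R-3<j\le R$, and nothing if $j>R$. Hence
$$\operatorname{Cov}(X_v,X_w)=\tfrac{k+3}{2}\,2^{-k/2}R+O(1).$$
As $R\to\infty$, the correlation therefore tends to $\rho_k=(1+k/3)2^{-k/2}$. Explicitly,
$$\rho_1=\tfrac{2\sqrt2}{3},\qquad\rho_2=\tfrac56,\qquad\rho_3=\tfrac1{\sqrt2}.$$

Let $(Y_0,Y_1,Y_2,Y_3)$ be centred Gaussian with $\operatorname{Cov}(Y_i,Y_j)=\rho_{|i-j|}$. Then $p_k(R)$ tends to the probability $p_k$ that $Y_0,\dots,Y_k$ alternate in sign. By (7) with a large fixed $R$, it remains to prove the following lemma.

**Lemma 4.** $\ \frac32p_1-3p_2+6p_3<0.1365$.

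*Proof.* Let $D_{ij}$ be the indicator that $Y_i$ and $Y_j$ have different signs. By rotational symmetry of the planar Gaussian (Sheppard's formula), $\mathbb ED_{ij}=\frac1\pi\arccos\rho_{|i-j|}$. The indicator that $Y_0,Y_1,Y_2$ alternate is $\frac12(D_{01}+D_{12}-D_{02})$. Therefore
$$\tfrac32p_1-3p_2=\frac{3}{2\pi}\Big(\arccos\frac56-\arccos\frac{2\sqrt2}3\Big)=0.117384\ldots \tag{8}$$

To bound $p_3$, put $a=\frac3{\sqrt2}-1$ and $b=\frac3{\sqrt2}+1$. Let $U,W,Z,Z'$ be independent standard normal variables. Comparing covariances shows that we may take
$$
\begin{aligned}
Y_0&=\frac{bU+aW-Z}{\sqrt{12}},&\qquad Y_1&=\frac{(\sqrt2+1)U+(\sqrt2-1)W}{\sqrt6},\\[2pt]
Y_3&=\frac{bU-aW+Z'}{\sqrt{12}},& Y_2&=\frac{(\sqrt2+1)U-(\sqrt2-1)W}{\sqrt6}.
\end{aligned}
$$
The vector $(Y_0,Y_1,Y_2,Y_3)$ has signs $(-,+,-,+)$ with probability $p_3/2$. With $\tau=3-2\sqrt2$, this event is
$$|U|<\tau W,\qquad Z>aW+bU,\qquad Z'>aW-bU.$$

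Let $\varphi$ be the standard normal density, and let $Q(y)=\int_y^\infty\varphi$. The function $Q$ is log-concave, since $(\ln Q)''=\varphi\,(yQ-\varphi)/Q^2\le0$. So, given $U$ and $W$, the last two conditions hold with probability
$$Q(aW+bU)\,Q(aW-bU)\le Q(aW)^2.$$
Also $\mathbb P(|U|<\tau w)\le2\tau w/\sqrt{2\pi}$ for $w>0$. Hence
$$p_3\le\frac{2\tau}{\pi}J,\qquad\text{where }J=\int_0^\infty we^{-w^2/2}\,Q(aw)^2\,dw.$$

Integrate by parts and substitute $z=w\sqrt{1+a^2}$. With $\gamma=a/\sqrt{1+a^2}$, this gives
$$J=\frac14-2\gamma\int_0^\infty\varphi(z)\,Q(\gamma z)\,dz=\frac14-\frac\gamma\pi\arctan\frac1\gamma.$$
The second equality holds because the integral is the Gaussian measure of the wedge $\{z>0,\ y>\gamma z\}$, whose angle is $\arctan(1/\gamma)$.

Numerically, $\gamma=0.746327\ldots$ and $J=0.029149\ldots$, so
$$6p_3\le\frac{12\tau J}{\pi}=0.019103\ldots \tag{9}$$
Adding (8) and (9) gives $\frac32p_1-3p_2+6p_3<0.13649$. ∎

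This completes the proof of the theorem, and hence of (1).
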